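# A factorized Pieri rule for nonsymmetric Macdonald polynomials of type $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Ram expanded the product of a nonsymmetric and a symmetric Macdonald polynomial in two variables, with fully factorized coefficients. We extend their theorem to any number of variables. For every $\mu\in\mathbb Z^n$ and every $\ell$, we determine the exact support of $P_{(\ell)}E_\mu$ and give each coefficient as a single product. The inverse Pieri matrix factorizes as well. We also obtain closed formulas for $E_{\ell\varepsilon_k}E_\mu$ and $E_{\ell\varepsilon_k}P_\mu$. For $n=2$ this gives the full multiplication table of the nonsymmetric polynomials.

## 1. Introduction

Write $E_\mu$ and $P_\lambda$ for the nonsymmetric and symmetric Macdonald polynomials in $n$ variables, and $\varepsilon_k$ for the $k$th unit vector.

**Previous results.**

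- Yip [Y] expands general products $E_\mu P_\lambda$ as sums over alcove walks. Many walks can contribute to one coefficient.
- For $n=2$, Bhattacharya and Ram [BR, Theorem 6.2] compress these sums to one product per coefficient.
- For general $n$, Baratta [B1] and Halverson and Ram [HR] give closed formulas for multipliers of degree one, such as $x_k$ and $E_{\varepsilon_k}$. Schützer [S] gives a combinatorial degree-one rule for Jack polynomials.
- Baratta [B2, B3] treats multiplication by the elementary symmetric functions. Her coefficients are sums, and they do not always factor.
- At $q=0$, Du, Jin and Lin [DJL] give a positive rule for $E_\mu P_\lambda$ and ask for a version containing $q$.
- On the dual side, Mironov, Morozov and Popolitov report factorized expressions for the *branching* coefficients of $E_\mu$; see [MMP, §5.1] and their earlier paper cited there.

**What is new.** For $n=2$, every Macdonald polynomial is a one-row polynomial times a power of $x_1x_2$. The theorem of [BR] therefore has two natural extensions, according to which factor is kept one-row. We prove both, for all $n$ and in all degrees: $P_{(\ell)}E_\mu$ in Theorem 1, and $E_{\ell\varepsilon_k}P_\mu$ in Theorem 3.

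We also prove two results with no counterpart in [BR], even for $n=2$. These are a factorized inverse Pieri rule (Theorem 2) and a rule for $E_{\ell\varepsilon_k}E_\mu$ (Theorem 3).

To my knowledge these multiplication formulas are new. The closest relative of Theorem 1 is the branching rule of [MMP], since the Cauchy identity links the two (see §6.2). I do not use their formulas and claim no priority for the factorization of branching coefficients.

The method differs from the recursions of [BR]. We write down the proposed matrix and prove that it commutes with the Hecke operators by one local identity, in the manner of Baxter's transfer matrices. It is then a multiplication operator, which we identify by a limit.

## 2. Statement of results

Let $n\ge2$ and $\mathbb K=\mathbb Q(q,t)$. Our $E_\mu$ are those of [BR] and [HR]; §3 recalls the conventions. For $\mu\in\mathbb Z^n$ put $|\mu|=\sum\mu_i$ and

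$$
\operatorname{rk}_\mu(i)=\#\{j<i:\mu_j\le\mu_i\}+\#\{j>i:\mu_j<\mu_i\},\qquad
\bar\mu_i=q^{\mu_i}t^{\operatorname{rk}_\mu(i)}.
$$

The ranks form a permutation of $0,\dots,n-1$. Let $\operatorname{sgn}(\mu)$ be its sign. Extend indices to $\mathbb Z$ by $\mu_{i-n}=\mu_i+1$ and $\bar\mu_{i-n}=q\bar\mu_i$.

Put $\rho=(1,t,\dots,t^{n-1})$. We use Cherednik's normalization [C]:

$$
\mathcal E_\mu=\frac{E_\mu}{E_\mu(\rho)},\qquad
E_\mu(\rho)=t^{\sum_i(i-1)\mu^+_i}\prod_{i=1}^n\ \prod_{\substack{j\in\mathbb Z,\ j>i\\ \mu_j>\mu_i}}\frac{1-t\bar\mu_j/\bar\mu_i}{1-\bar\mu_j/\bar\mu_i}. \tag{1}
$$

Here $\mu^+$ is the decreasing rearrangement of $\mu$. Since (1) is a finite product, factorized coefficients remain factorized in the basis $E_\mu$. Write $[f]_\nu$ for the coefficient of $\mathcal E_\nu$ in $f$.

For $0\le k\le n$ set

$$
\mu^{(k)}=(\mu_1,\dots,\mu_k,\mu_{k+1}+1,\dots,\mu_n+1)^+ .
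$$

- Write $\mu\sqsubseteq\nu$ if $\mu^{(k)}_j\le\nu^{(k)}_j$ for all $j,k$. Up to conventions this is Knop's order [K].
- Write $\mu\prec\nu$ if moreover $\nu^{(k)}_{j+1}\le\mu^{(k)}_j$ for all $j<n$ and all $k$. This says that every $\nu^{(k)}/\mu^{(k)}$ is a horizontal strip. We allow $\nu=\mu$.

For $\mu\sqsubseteq\nu$, record the boxes of $\nu^{(k)}/\mu^{(k)}$ in the set

$$
V_k=\{q^rt^{n-j}:\ 1\le j\le n,\ \mu^{(k)}_j\le r<\nu^{(k)}_j\}.
$$

Finally, define $g_\ell$ and $g_\ell^*$ by

$$
\sum_{\ell\ge0}g_\ell u^\ell=\Pi(u)=\prod_{i=1}^n\frac{(tux_i;q)_\infty}{(ux_i;q)_\infty},\qquad
\sum_{\ell\ge0}g^*_\ell u^\ell=\Pi(u)^{-1}.
$$

Then $P_{(\ell)}=\frac{(q;q)_\ell}{(t;q)_\ell}\,g_\ell$ by [M1, Ch. VI].

In the three theorems below, $a=\bar\mu$, $b=\bar\nu$ and $|\nu|=|\mu|+\ell$.

**Theorem 1 (Pieri rule).** For all $\mu\in\mathbb Z^n$ and $\ell\ge0$,

$$
g_\ell\,\mathcal E_\mu=\sum_{\nu\succ\mu}c(\mu,\nu)\,\mathcal E_\nu,\qquad
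c(\mu,\nu)=(-1)^\ell q^{\binom\ell2}\prod_{k=1}^n\prod_{v\in V_k}\frac{a_k-tv}{b_k-v}. \tag{2}
$$

Every coefficient in this sum is nonzero. Moreover,

$$
c(\mu,\nu)=\varphi\cdot\prod_{1\le i<j\le n}\frac{(a_i-tb_j)(b_i-a_j)}{(a_i-ta_j)(b_i-b_j)}, \tag{3}
$$

where $\varphi$ is the symmetric Pieri coefficient, namely the coefficient of $P_{\nu^+}/P_{\nu^+}(\rho)$ in $g_\ell P_{\mu^+}/P_{\mu^+}(\rho)$.

**Theorem 2 (inverse Pieri rule).** For all $\mu\in\mathbb Z^n$ and $\ell\ge0$ we have $g^*_\ell\,\mathcal E_\mu=\sum_{\nu\sqsupseteq\mu}c^*(\mu,\nu)\,\mathcal E_\nu$, where

$$
c^*(\mu,\nu)=(-1)^\ell q^{-\binom{\ell+1}2}\operatorname{sgn}(\mu)\operatorname{sgn}(\nu)\prod_{k=1}^n\prod_{v\in V_{k-1}}\frac{b_k-tv}{a_k-v}. \tag{4}
$$

Every coefficient in this sum is nonzero.

**Theorem 3 (nonsymmetric one-row multipliers).** Let $\ell\ge1$ and $1\le k\le n$. Let $F=E_\mu$, or let $F=P_\mu$ with $\mu=\mu^+$. Then

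$$
[E_{\ell\varepsilon_k}F]_\nu=\Theta_k\cdot[P_{(\ell)}F]_\nu,\qquad
\Theta_k=\frac1{1-q^\ell}\Big(\theta_k-\theta_{k-1}+\frac{(1-t)(\theta_{k-1}-\theta_0)}{1-q^\ell t^{n-k+1}}\Big).
$$

Here, for $0\le k\le n$,

$$
\theta_k=q^\ell\,\frac{a_1\cdots a_k}{b_1\cdots b_k}\qquad\text{if }F=E_\mu, \tag{5}
$$

$$
\theta_k=q^\ell\Bigg(1-\sum_{i=1}^k\frac{\prod_{j=1}^n(b_i-a_j)}{b_i\prod_{1\le j\le k,\,j\ne i}(b_i-b_j)\prod_{j=k+1}^n(b_i-tb_j)}\Bigg)\qquad\text{if }F=P_\mu. \tag{6}
$$

In both cases $[P_{(\ell)}F]_\nu$ is zero or an explicit product, given by (2) or by (15) below. For $k=1$ and $k=n$ the factor $\Theta_k$ is also a product:

| | $\Theta_1$ | $\Theta_n$ |
|---|---|---|
| $F=E_\mu$ | $\dfrac{q^\ell(1-a_1/b_1)}{q^\ell-1}$ | $\dfrac{1-tb_n/a_n}{1-tq^\ell}$ |
| $F=P_\mu$ | $\dfrac{q^\ell\prod_{j=1}^n(b_1-a_j)}{(q^\ell-1)\,b_1\prod_{j=2}^n(b_1-tb_j)}$ | $\dfrac{q^\ell\prod_{j=1}^n(a_j-tb_n)}{(1-tq^\ell)\,b_n\prod_{j=1}^{n-1}(b_j-tb_n)}$ |

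## 3. Preliminaries

### 3.1 The Hecke action

On $\mathbb K[x_1^{\pm1},\dots,x_n^{\pm1}]$ define

$$
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad
\omega f=f(qx_n,x_1,\dots,x_{n-1}),
$$

$$
Y_i=t^{n-i}\,T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1}.
$$

Then $(T_i-t)(T_i+1)=0$ and $T_ix_iT_i=tx_{i+1}$. The operator $T_i$ commutes with multiplication by polynomials symmetric in $x_i,x_{i+1}$. Our $T_i$ is $t^{1/2}$ times that of [HR], and our $Y_i$ is $t^{(n-1)/2}$ times the inverse of theirs.

Put $\pi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1})$. We use the following standard facts; see [HR, §1], [HHL, §2] and [M2, Ch. 5].

- **(E1)** The $E_\mu$ form a basis, and $Y_iE_\mu=\bar\mu_iE_\mu$. Each $E_\mu$ is homogeneous, has $x^\mu$-coefficient $1$, and is a polynomial if $\mu\in\mathbb N^n$.
- **(E2)** If $\mu_i>\mu_{i+1}$, then $E_{s_i\mu}=\big(T_i+\frac{1-t}{1-\bar\mu_i/\bar\mu_{i+1}}\big)E_\mu$. If $\mu_i=\mu_{i+1}$, then $T_iE_\mu=tE_\mu$.
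- **(E3)** $E_{\pi\mu}=q^{\mu_n}x_1\,\omega^{-1}E_\mu$.
- **(E4)** $P_\lambda$ spans the symmetric elements of the span of $\{E_\mu:\mu^+=\lambda\}$.

Set

$$
\kappa_i(a)=\frac{a_{i+1}-ta_i}{a_{i+1}-a_i},\qquad \Psi=t^{1-n}x_1T_1\cdots T_{n-1}.
$$

The definition of the ranks gives three facts:

- $(\overline{\pi\mu})_i=\bar\mu_{i-1}$;
- if $\mu_i\ne\mu_{i+1}$, then $\overline{s_i\mu}=s_i\bar\mu$;
- if $\mu_i=\mu_{i+1}$, then $\bar\mu_{i+1}=t\bar\mu_i$, so $\kappa_i(\bar\mu)=0$.

**Lemma 4.** Formula (1) holds, and

$$
\Psi\mathcal E_\mu=\mathcal E_{\pi\mu},\qquad
(T_i-t)\mathcal E_\mu=\kappa_i(\bar\mu)\,(\mathcal E_{s_i\mu}-\mathcal E_\mu). \tag{7}
$$

*Proof.* We have $(T_if)(\rho)=tf(\rho)$, and hence $(\Psi f)(\rho)=f(\rho)$. Since $T_1\cdots T_{n-1}=\omega^{-1}Y_n$, (E3) gives

$$\Psi E_\mu=t^{\operatorname{rk}_\mu(n)+1-n}E_{\pi\mu}.$$

For $\mu_i>\mu_{i+1}$, (E2) reads $E_{s_i\mu}=(T_i-t+\kappa_i(\bar\mu))E_\mu$. Evaluating both relations at $\rho$ gives

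$$
E_{\pi\mu}(\rho)=t^{n-1-\operatorname{rk}_\mu(n)}E_\mu(\rho),\qquad
E_{s_i\mu}(\rho)=\kappa_i(\bar\mu)E_\mu(\rho)\quad(\mu_i>\mu_{i+1}).
$$

The expression in (1) obeys the same recursions. Indeed, $\pi$ preserves the double product and changes the power of $t$ as shown, while $s_i$ adds exactly the pair $(i,i+1)$. Every $\mu$ is connected to $0$ by $\pi^{\pm1}$ and the $s_i$. This proves (1), and it proves (7) except when $\mu_i<\mu_{i+1}$.

For that case, apply $T_i-t$ to the identity for $s_i\mu$. Then use $(T_i-t)^2=-(1+t)(T_i-t)$ and $\kappa_i(a)+\kappa_i(s_ia)=1+t$. ∎

The definition of $\Psi$ and the relation $T_ix_iT_i=tx_{i+1}$ give the operator identity

$$
x_j=t^{n-j}\,T_{j-1}\cdots T_1\,\Psi\,T_{n-1}^{-1}\cdots T_j^{-1}. \tag{8}
$$

### 3.2 Listings

The following language is a variant of the periodic tableaux of Suzuki and Vazirani [SV].

Let $\Lambda=\{q^rt^s:r\in\mathbb Z,\ 0\le s<n\}$. A *listing* is a bijection $a:\mathbb Z\to\Lambda$ with $a_{i-n}=qa_i$. It is determined by $(a_1,\dots,a_n)$, and $S_n$ acts by permuting these entries. Let $\operatorname{sgn}(a)$ be the sign of the permutation formed by their $t$-exponents, and put $(\pi a)_i=a_{i-1}$. Each $\bar\mu$ is a listing.

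For listings $a,b$ write $A_k=\{a_i:i\le k\}$ and $B_k=\{b_i:i\le k\}$. If $a=\bar\mu$, then

$$
A_k=\{q^rt^{n-j}:1\le j\le n,\ r\ge\mu_j^{(k)}\}\qquad(0\le k\le n). \tag{9}
$$

For $k=n$ this holds because $\{a_1,\dots,a_n\}=\{q^{\mu_j^+}t^{n-j}\}_j$. For other $k$, apply that case to $\pi^{n-k}\mu$. Since $\mu^{(k)}$ is decreasing, (9) and periodicity give, for $a=\bar\mu$ and all $k\in\mathbb Z$,

$$
t^{-1}a_k\in\Lambda\ \Longrightarrow\ t^{-1}a_k\in A_{k-1}. \tag{10}
$$

In particular $\bar\mu_i\ne t\bar\mu_j$ for $i<j$, so the denominators in (3) and (6) are nonzero.

For arbitrary listings, write $a\sqsubseteq b$ if $B_k\subseteq A_k$ for all $k$, and then put $V_k=A_k\setminus B_k$. By (9), this extends the definitions of §2. Since

$$V_{k-1}\sqcup\{a_k\}=A_k\setminus B_{k-1}=V_k\sqcup\{b_k\},$$

all $V_k$ have the same finite size $\ell$, and the denominators in (2) and (4) are nonzero.

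Define $c(a,b)$ and $c^*(a,b)$ by the products in (2) and (4) if $a\sqsubseteq b$, and as $0$ otherwise. Since $V_{k-n}=qV_k$, the $k$th inner product depends only on $k$ modulo $n$. Hence

$$
c(\pi a,\pi b)=c(a,b),\qquad c^*(\pi a,\pi b)=c^*(a,b). \tag{11}
$$

## 4. Proof of Theorems 1 and 2

### 4.1 Vanishing

**Lemma 5.** Let $a=\bar\mu$.

1. $c(a,\bar\nu)\ne0$ if and only if $\mu\prec\nu$.
2. $c^*(a,\bar\nu)\ne0$ if and only if $\mu\sqsubseteq\nu$.
3. If $b$ is a listing with $b_i=tb_{i+1}$ for some $i$, then $c(a,b)=c^*(a,b)=0$.

*Proof.* In parts 1 and 2 put $b=\bar\nu$. In all parts we may assume $a\sqsubseteq b$.

1. The product is nonzero exactly when $t^{-1}a_k\notin V_k$ for all $k\in\mathbb Z$. By (10), this means that $t^{-1}a_k\in B_k$ whenever $t^{-1}a_k\in\Lambda$. Equivalently, $t^{-1}A_k\cap\Lambda\subseteq B_k$ for all $k$. By (9), this says $\nu_{j+1}^{(k)}\le\mu_j^{(k)}$ for all $j<n$ and all $k$.

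2. By (10) applied to $b$, we never have $t^{-1}b_k\in V_{k-1}$.

3. We have $b_i=a_j$ for some $j\le i$. The element $v=b_{i+1}=t^{-1}a_j$ lies in $A_{j-1}$ by (10), and it does not lie in $B_i$. So $v\in V_j\cap V_{i-1}$. The factor $a_j-tv$ of $c$ and the factor $b_i-tv$ of $c^*$ both vanish. ∎

### 4.2 The local identity

**Lemma 6.** Let $\gamma$ be $c$ or $c^*$. For all listings $a,b$ and all $1\le i<n$,

$$
\kappa_i(a)\big(\gamma(s_ia,b)-\gamma(a,b)\big)=\kappa_i(s_ib)\,\gamma(a,s_ib)-\kappa_i(b)\,\gamma(a,b). \tag{12}
$$

*Proof.* The swaps $a\mapsto s_ia$ and $b\mapsto s_ib$ change $A_k$ and $B_k$ only for $k\equiv i\pmod n$. If $B_k\not\subseteq A_k$ for some other $k$, all terms vanish. So assume that all those inclusions hold.

Put $(\alpha,\alpha',\beta,\beta')=(a_i,a_{i+1},b_i,b_{i+1})$. The set $S=A_{i+1}\setminus B_{i-1}$ contains these elements and is unchanged by the swaps. We have $a\sqsubseteq b$ exactly when $\beta\ne\alpha'$, and then

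$$
V_{i-1}=S\setminus\{\alpha,\alpha'\},\qquad V_i=S\setminus\{\alpha',\beta\},\qquad V_{i+1}=S\setminus\{\beta,\beta'\}.
$$

Call a quantity *invariant* if neither swap changes it. Invariant factors can be dropped when proving (12). In (2) and (4), only $\operatorname{sgn}(a)\operatorname{sgn}(b)$ and the factors with $k=i,i+1$ need to be kept.

In those factors and in $\kappa_i$, replace the explicitly written $t$ by a new indeterminate $\tau$, leaving the elements of $S$ unchanged. The resulting identity is polynomial in $\tau$, so it suffices to prove it in $\mathbb K(\tau)$. For $z\in S$ put

$$U(z)=\prod_{v\in S}(z-\tau v),\qquad D(z)=\prod_{v\in S\setminus\{z\}}(z-v).$$

*The case $\gamma=c$.* The factors with $k=i,i+1$ have product

$$
\frac{U(\alpha)U(\alpha')}{D(\beta)D(\beta')}\cdot
\frac{(\beta-\alpha')(\beta'-\beta)}{(\alpha-\tau\alpha')(\alpha-\tau\beta)(\alpha'-\tau\beta)(\alpha'-\tau\beta')}.
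$$

This expression also gives the required value $0$ when $\beta=\alpha'$. It is an invariant multiple of

$$
f=\frac{(\beta-\alpha')(\alpha-\tau\beta')(\alpha'-\tau\alpha)}{\beta'-\beta}.
$$

Substitute $f$ for $\gamma$ in (12) and divide by $(\alpha'-\tau\alpha)/(\beta'-\beta)$. The two sides become

$$
\frac{(\beta-\alpha)(\alpha'-\tau\beta')(\alpha-\tau\alpha')-(\beta-\alpha')(\alpha-\tau\beta')(\alpha'-\tau\alpha)}{\alpha'-\alpha}
$$

and

$$
\frac{(\beta-\tau\beta')(\beta'-\alpha')(\alpha-\tau\beta)-(\beta'-\tau\beta)(\beta-\alpha')(\alpha-\tau\beta')}{\beta'-\beta}.
$$

Both expand to $(1+\tau)(\alpha\alpha'+\tau\beta\beta')-\tau(\alpha+\alpha')(\beta+\beta')$.

*The case $\gamma=c^*$.* The corresponding expression, again valid when $\beta=\alpha'$, is

$$
\operatorname{sgn}(a)\operatorname{sgn}(b)\,\frac{U(\beta)U(\beta')}{D(\alpha)D(\alpha')}\cdot
\frac{(\alpha-\alpha')(\alpha'-\beta)}{(\beta-\tau\alpha)(\beta-\tau\alpha')(\beta'-\tau\alpha')(\beta'-\tau\beta)}.
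$$

The quantity $\operatorname{sgn}(a)\operatorname{sgn}(b)(\alpha-\alpha')(\beta'-\beta)$ is invariant. So the expression is an invariant multiple of

$$
f^*=\frac{(\alpha'-\beta)(\beta'-\tau\alpha)(\beta-\tau\beta')}{\beta'-\beta}.
$$

We have

$$
\begin{aligned}
(\alpha-\beta)(\beta'-\tau\alpha')-(\alpha'-\beta)(\beta'-\tau\alpha)&=(\alpha-\alpha')(\beta'-\tau\beta),\\
(\alpha'-\beta')(\beta-\tau\alpha)-(\alpha'-\beta)(\beta'-\tau\alpha)&=(\beta-\beta')(\alpha'-\tau\alpha).
\end{aligned}
$$

Hence, with $f^*$ in place of $\gamma$, both sides of (12) equal

$$\frac{(\alpha'-\tau\alpha)(\beta-\tau\beta')(\beta'-\tau\beta)}{\beta-\beta'}.\qquad ∎$$

### 4.3 The matrices are multiplication operators

Fix $\ell$ and $\gamma\in\{c,c^*\}$. Define a linear operator by the finite sums

$$M\mathcal E_\mu=\sum_{|\nu|=|\mu|+\ell}\gamma(\bar\mu,\bar\nu)\,\mathcal E_\nu.$$

By (7) and (11), $M$ commutes with $\Psi$. We claim that it also commutes with each $T_i$. Take $a=\bar\mu$ and $b=\bar\nu$ with $|\nu|=|\mu|+\ell$.

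By (7), $[M(T_i-t)\mathcal E_\mu]_\nu$ is the left side of (12). This includes the case $\mu_i=\mu_{i+1}$, where both are zero.

If $\nu_i\ne\nu_{i+1}$, then $[(T_i-t)M\mathcal E_\mu]_\nu$ is the right side of (12). If $\nu_i=\nu_{i+1}$, this coefficient is zero. So is the right side of (12), because $\kappa_i(b)=0$ and, by Lemma 5(3), $\gamma(a,s_ib)=0$.

Lemma 6 now proves the claim. By (8), $M$ commutes with every $x_j$. Therefore $M$ is multiplication by $h=M(1)$. Since $0\sqsubseteq\nu$ implies $\nu\in\mathbb N^n$, we may write $h=\sum_\delta h_\delta x^\delta$, summed over $\delta\in\mathbb N^n$ with $|\delta|=\ell$.

### 4.4 Identifying the multiplier

Take $\mu=N\cdot(n-1,\dots,1,0)$ and let $N\to\infty$. Limits are taken in the $q$-adic topology of $\mathbb Q(t)((q))$. With $\kappa=\kappa_i(\bar\lambda)$, formula (7) gives

$$
T_i\mathcal E_\lambda=(t-\kappa)\mathcal E_\lambda+\kappa\mathcal E_{s_i\lambda},\qquad
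T_i^{-1}\mathcal E_\lambda=t^{-1}\big((1-\kappa)\mathcal E_\lambda+\kappa\mathcal E_{s_i\lambda}\big).
$$

We always have $\kappa\in\mathbb Q(t)[[q]]$. Moreover, $\kappa\to1$ as $\lambda_i-\lambda_{i+1}\to+\infty$, and $\kappa\to t$ as $\lambda_i-\lambda_{i+1}\to-\infty$.

Let $o(1)$ denote a combination of the $\mathcal E_\lambda$ whose coefficients tend uniformly to $0$. Such terms remain $o(1)$ under $T_i^{\pm1}$ and $\Psi$.

Apply (8) to $\mathcal E_{\mu+\eta}$, with $\eta\in\mathbb N^n$ fixed. Up to $o(1)$, the operators $T_j^{-1},\dots,T_{n-1}^{-1}$ move the $j$th part to the end, each contributing $t^{-1}$. Then $\Psi$ adds $1$ to that part and moves it to the front. Finally $T_1,\dots,T_{j-1}$ return it to position $j$, each contributing $t$. Thus

$$x_j\mathcal E_{\mu+\eta}=t^{j-1}\mathcal E_{\mu+\eta+\varepsilon_j}+o(1).$$

Iterating, and writing $\rho^\delta=t^{\sum_j(j-1)\delta_j}$, we obtain

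$$
\rho^\delta h_\delta=\lim_{N\to\infty}[h\mathcal E_\mu]_{\mu+\delta}=\lim_{N\to\infty}\gamma(\bar\mu,\overline{\mu+\delta}).
$$

Put $a=\bar\mu$ and $b=\overline{\mu+\delta}$. For $N>\ell$ we have $b_k=q^{\delta_k}a_k$ and

$$
V_k=\{q^ra_j:1\le j\le k,\ 0\le r<\delta_j\}\cup\{q^ra_j:k<j\le n,\ 1\le r\le\delta_j\}.
$$

Also $a_j/a_k\to0$ for $1\le j<k\le n$.

In (2), the factor indexed by $k$ and $v=q^ra_j$ tends to $q^{-\delta_k}$ if $j<k$, and to $t$ if $j>k$. The factors with $j=k$ have product

$$
\prod_{r=0}^{\delta_k-1}\frac{1-tq^r}{q^{\delta_k}-q^r}=(-1)^{\delta_k}q^{-\binom{\delta_k}2}\frac{(t;q)_{\delta_k}}{(q;q)_{\delta_k}}.
$$

Since $\sum_{j<k}\delta_j\delta_k+\sum_k\binom{\delta_k}2=\binom\ell2$, we get $h_\delta=\prod_k(t;q)_{\delta_k}/(q;q)_{\delta_k}$. By the $q$-binomial theorem, $h=g_\ell$.

In (4), the limits are $q^{\delta_k}$ for $j<k$ and $t$ for $j>k$. The factors with $j=k$ have product

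$$
\prod_{r=1}^{\delta_k}\frac{q^{\delta_k}-tq^r}{1-q^r}=(-t)^{\delta_k}q^{\binom{\delta_k+1}2}\frac{(t^{-1};q)_{\delta_k}}{(q;q)_{\delta_k}}.
$$

Also $\operatorname{sgn}(a)=\operatorname{sgn}(b)$. So $h_\delta=\prod_kt^{\delta_k}(t^{-1};q)_{\delta_k}/(q;q)_{\delta_k}$, and $h=g_\ell^*$.

Together with Lemma 5, this proves Theorem 2 and all of Theorem 1 except (3).

### 4.5 Proof of (3)

Let $a,b$ be listings with $B_n\subseteq A_n$ and $|A_n\setminus B_n|=\ell$. Define

$$
\varphi=(-1)^\ell q^{\binom\ell2}\prod_{k=1}^n\ \prod_{v\in A_n\setminus B_n}\frac{a_k-tv}{b_k-v}.
$$

This depends only on the sets $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$. We identify it with the symmetric Pieri coefficient below. From now on, indices in products lie in $\{1,\dots,n\}$. We claim that

$$
c(a,b)\prod_{i<j}(a_i-ta_j)=\varphi\prod_{i<j}\frac{(a_i-tb_j)(b_i-a_j)}{b_i-b_j}. \tag{13}
$$

If $a\sqsubseteq b$, this follows from

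$$V_k\sqcup\{a_{k+1},\dots,a_n\}=A_n\setminus B_k=V_n\sqcup\{b_{k+1},\dots,b_n\}.$$

Otherwise $b_i\notin A_i$ for some $1\le i\le n$. Since $b_i\in A_n$, we then have $b_i=a_j$ for some $j>i$, and both sides vanish.

Put $\Delta(a)=\prod_{i<j}(a_i-a_j)$ and $w(a)=\prod_{i<j}(a_i-ta_j)/\Delta(a)$. For $\lambda=\lambda^+$ set

$$\mathcal P_\lambda=\sum_{\mu^+=\lambda}w(\bar\mu)\,\mathcal E_\mu.$$

If a reordering $a$ of $\bar\lambda$ is not of the form $\bar\mu$, then $a_i=ta_j$ for some $i<j$, and so $w(a)=0$. We may therefore sum over all $n!$ reorderings.

Since $\kappa_i(a)w(a)=\kappa_i(s_ia)w(s_ia)$, formula (7) shows that $(T_i-t)\mathcal P_\lambda=0$. So $\mathcal P_\lambda$ is symmetric. By [M1, III (1.4)],

$$\mathcal P_\lambda(\rho)=\sum_aw(a)=\prod_{i=1}^n\frac{1-t^i}{1-t}.$$

By (E4), $\mathcal P_\lambda$ is this constant times $P_\lambda/P_\lambda(\rho)$.

Now let $b=\bar\nu$, where $\lambda\subseteq\nu^+$ and $|\nu|=|\lambda|+\ell$. Put

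$$p_m(z)=\prod_{i<m}(z-b_i)\prod_{j>m}(z-tb_j).$$

For every reordering $a$ of $\bar\lambda$, (13) gives

$$
w(a)\,c(a,b)=\frac{(-1)^{\binom n2}\varphi}{\Delta(a)\Delta(b)}\prod_{m=1}^np_m(a_m). \tag{14}
$$

Summing $\prod_mp_m(a_m)/\Delta(a)$ over reorderings gives $\det(p_m(a_j))/\Delta(a)$. Since $\deg p_m=n-1$, this quotient does not depend on the values $a_j$. At $a=b$ the matrix is triangular, so the quotient equals $(-1)^{\binom n2}\prod_{i<j}(b_i-tb_j)$. Hence

$$
[g_\ell\mathcal P_\lambda]_\nu=\varphi\cdot w(\bar\nu). \tag{15}
$$

If $\lambda\not\subseteq\nu^+$, this coefficient is zero. Thus $\varphi$ is the coefficient of $\mathcal P_{\nu^+}$ in $g_\ell\mathcal P_\lambda$. This recovers Macdonald's Pieri rule, and (13) becomes (3). ∎

## 5. Proof of Theorem 3

For $0\le k\le n$ put

$$G_k=g_\ell(x_1,\dots,x_k,qx_{k+1},\dots,qx_n).$$

Then $G_n=g_\ell$ and $G_0=q^\ell g_\ell$. We first prove that, for both choices of $F$,

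$$
[G_kF]_\nu=\theta_k\,[g_\ell F]_\nu. \tag{16}
$$

**Step 1: the case $F=E_\mu$.** Multiplication by $G_k$ commutes with $T_i$ for $i\ne k$, and $\omega G_k\omega^{-1}=G_{k-1}$. The definition of $Y_k$ therefore gives $Y_kG_k=G_{k-1}Y_k$. (A degree-one Jack analogue of this relation is used in [S].) Taking matrix coefficients,

$$b_k\,[G_kE_\mu]_\nu=a_k\,[G_{k-1}E_\mu]_\nu.$$

Induction from $k=0$ proves (16) with the value (5).

**Step 2: the case $F=P_\mu$.** If $\mu\not\subseteq\nu^+$, both sides of (16) vanish. Otherwise Step 1 and (14) give

$$
[G_k\mathcal P_\mu]_\nu=\frac{C\,q^\ell}{b_1\cdots b_k}\,J(zp_1,\dots,zp_k,p_{k+1},\dots,p_n). \tag{17}
$$

Here $C$ does not depend on $k$, and $J(f_1,\dots,f_n)=\det(f_m(a_j))$. The form $J$ is alternating and multilinear, and it depends only on the $f_m$ modulo $Q(z)=\prod_j(z-a_j)$.

By (10), the entries of $\zeta=(b_1,\dots,b_k,tb_{k+1},\dots,tb_n)$ are distinct. Put

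$$R(z)=\prod_m(z-\zeta_m),\qquad L_m(z)=\frac{R(z)}{z-\zeta_m}.$$

By Lagrange interpolation, $p_1,\dots,p_k$ lie in the span of $L_1,\dots,L_k$, and the other $p_m$ lie in the span of the other $L_m$. Since $\deg(R-Q)<n$, interpolation also gives, for $i\le k$,

$$
zL_i=b_iL_i+R\equiv b_iL_i-\sum_{m=1}^n\sigma_mL_m\pmod Q,\qquad \sigma_m=\frac{Q(\zeta_m)}{L_m(\zeta_m)}.
$$

Consequently the value of $J$ in (17) equals $J(p_1,\dots,p_n)$ times

$$
\det\big(b_i\delta_{im}-\sigma_m\big)_{i,m\le k}=b_1\cdots b_k\Big(1-\sum_{i\le k}\frac{\sigma_i}{b_i}\Big).
$$

By (17) at $k=0$, we have $C\,J(p_1,\dots,p_n)=[g_\ell\mathcal P_\mu]_\nu$. This proves (16) with the value (6).

**Step 3: the one-row polynomials.** Put $H_k=G_k-G_{k-1}$. We claim that

$$
E_{\ell\varepsilon_k}=\frac{(q;q)_{\ell-1}}{(t;q)_\ell}\Big(H_k+\frac{1-t}{1-q^\ell t^{n-k+1}}(G_{k-1}-G_0)\Big). \tag{18}
$$

For $k=1$, Step 1 with $\mu=0$ gives $[H_1]_\nu=q^\ell(\bar\nu_1^{-1}-1)[g_\ell]_\nu$. By Theorem 1, this vanishes unless $\nu=\ell\varepsilon_j$ for some $j$. If $j>1$ then $\bar\nu_1=1$, and it vanishes as well. So $H_1$ is a multiple of $E_{\ell\varepsilon_1}$. Its $x_1^\ell$-coefficient is $(t;q)_\ell/(q;q)_{\ell-1}$, which proves (18) for $k=1$.

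Let $\Pi_k(u)$ be the generating series of the $G_k$ over all $\ell$. Then

$$
\Pi_k=\Pi_{k-1}\frac{1-tux_k}{1-ux_k},\qquad \Pi_k-\Pi_{k-1}=\Pi_{k-1}\frac{(1-t)ux_k}{1-ux_k}.
$$

For $k<n$, the series $\Pi_{k-1}$ is symmetric in $x_k,x_{k+1}$, and

$$T_k\Big(\frac{x_k}{1-ux_k}\Big)=\frac{x_{k+1}(1-tux_k)}{(1-ux_k)(1-ux_{k+1})}.$$

Hence $T_kH_k=H_{k+1}$. Also $T_k(G_{k-1}-G_0)=t(G_{k-1}-G_0)$.

By (E2), $E_{\ell\varepsilon_{k+1}}=(T_k+\frac{1-t}{1-z})E_{\ell\varepsilon_k}$ with $z=q^\ell t^{n-k}$. Since $t+\frac{1-t}{1-z}=\frac{1-tz}{1-z}$, formula (18) follows by induction on $k$.

**Step 4: conclusion.** Formulas (16) and (18) give the stated $\Theta_k$. The first column of the table is $\Theta_1=(\theta_1-\theta_0)/(1-q^\ell)$.

For the second column, note that $\prod_jb_j=q^\ell\prod_ja_j$. Summing the residues of $Q(z)/(zR(z))$ gives

$$\sum_{m=1}^n\frac{\sigma_m}{\zeta_m}=1-q^{-\ell}t^{k-n}.$$

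So $\theta_n=1$ in both cases, and therefore $\Theta_n=(1-t\theta_{n-1})/(1-tq^\ell)$. In case (5), $\theta_{n-1}=b_n/a_n$. In case (6), the residue identity with $k=n-1$ gives $\theta_{n-1}=t^{-1}+q^\ell\sigma_n/(tb_n)$. These yield the two entries. ∎

## 6. Consequences

### 6.1 Rank one

Let $n=2$. As in [BR], write $E_{\mu_1-\mu_2}(x)=E_\mu(x,x^{-1})$ and $P_\ell(x)=P_{(\ell)}(x,x^{-1})$.

We first compare (3) with [BR]. Put $d=|\mu_1-\mu_2|$. Compare $\mathcal P_{\mu^+}$ with $P_d=E_{-d}+\frac{t(1-q^d)}{1-tq^d}E_d$. This shows that $(1+t)E_\mu(\rho)/P_{\mu^+}(\rho)$ equals $1$ if $\mu_1>\mu_2$, and equals $\frac{1-t^2q^d}{1-tq^d}$ otherwise.

Now take $\mu=(d,0)$ with $d>0$. By (3), the coefficient of $E_p$ in $P_\ell E_d$ is the coefficient of $P_{|p|}$ in $P_\ell P_d$ multiplied by

$$
\frac{(1-q^{d-j})(1-tq^{\ell+d-j})}{(1-q^d)(1-tq^{\ell+d-2j})}\qquad\text{if }p=\ell+d-2j>0,
$$

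and by

$$
q^j\,\frac{(1-q^{d-j})(1-tq^{\ell-d+j})}{(1-q^d)(1-t^2q^{\ell-d+2j})}\qquad\text{if }p=-\ell+d-2j\le0.
$$

These are exactly the ratios $a_j^{(d)}/c_j^{(d)}$ and $b_j^{(d)}/c_{d-j}^{(d)}$ of [BR].

Theorem 3, in which now $\theta_1=b_2/a_2$, supplies the products that [BR] does not compute.

**Corollary 7.** Let $\ell\ge1$ and $d,p\in\mathbb Z$ with $p\equiv\ell+d\pmod 2$. Put

$$\theta=q^{(\ell+d-p)/2}\,t^{\chi(p\le0)-\chi(d\le0)},$$

where $\chi$ is the indicator function. Let $\langle f\rangle_p$ denote the coefficient of $E_p$ in $f$. Then

$$
\langle E_\ell E_d\rangle_p=\frac{\theta-q^\ell}{1-q^\ell}\,\langle P_\ell E_d\rangle_p,\qquad
\langle E_{-\ell}E_d\rangle_p=\frac{1-t\theta}{1-tq^\ell}\,\langle P_\ell E_d\rangle_p.
$$

Thus every nonzero structure constant of the nonsymmetric Macdonald polynomials of type $SL_2$ or $GL_2$ is a single explicit product.

### 6.2 General products

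For $n\ge3$ we do not obtain a product formula for general $E_\lambda E_\mu$. We do obtain a generating function for all its coefficients.

The Cauchy identity of Mimachi and Noumi [MN, Theorem A] reads, in our conventions,

$$
\sum_{\lambda\in\mathbb N^n}d_\lambda\,E_\lambda(x;q,t)\,E_\lambda(y;q^{-1},t^{-1})=\prod_{k=1}^n\frac{\Pi_{k-1}(y_k)}{1-x_ky_k}.
$$

Their polynomials are ours with the variables and the index reversed and with $q,t$ inverted. The constant is

$$
d_\lambda=\prod_{i=1}^n\prod_{j=1}^{\lambda_i}\frac{1-q^{\lambda_i-j+1}t^{l_{ij}+1}}{1-q^{\lambda_i-j+1}t^{l_{ij}}},
$$

where $l_{ij}=\#\{k<i:j\le\lambda_k\le\lambda_i\}+\#\{k>i:j\le\lambda_k+1\le\lambda_i\}$.

The $k$th factor of the kernel equals $(\Pi_k(y_k)-t\Pi_{k-1}(y_k))/(1-t)$. Apply these factors in turn to $\mathcal E_\mu$, using (2) and Step 1 of §5. This gives the following.

**Corollary 8.** For all $\mu,\nu\in\mathbb Z^n$,

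$$
\sum_{\lambda\in\mathbb N^n}d_\lambda\,[E_\lambda\mathcal E_\mu]_\nu\,E_\lambda(y;q^{-1},t^{-1})
=\sum_{\mu=\nu^0\prec\cdots\prec\nu^n=\nu}\ \prod_{k=1}^n\psi_k(\nu^{k-1},\nu^k)\,y_k^{|\nu^k|-|\nu^{k-1}|}.
$$

The weight of a step $\mu\prec\nu$ is the product

$$
\psi_k(\mu,\nu)=q^{|\nu|-|\mu|}\,\frac{\bar\mu_k/\bar\nu_k-t}{1-t}\;c(\mu,\nu)\prod_{i=1}^{k-1}\frac{\bar\mu_i}{\bar\nu_i}.
$$

For $\mu=0$ this is a Gelfand–Tsetlin formula for $E_\nu$ with factorized weights, of the kind described in [MMP]. I have not compared the two expressions term by term.
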